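\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Sequential prediction under optimal conditions\\ on the signal and the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask for which classes of stationary ergodic processes one scheme $h_n$ can achieve
\[
\lim_{t\to\infty}\frac1t\sum_{n=1}^t|h_n(X_0,\dots,X_{n-1})-E(X_n|X_0,\dots,X_{n-1})|^p=0\qquad\text{a.s.}
\]
For $1<p<\infty$, Morvai and Weiss showed that $X_0\in L^p$ suffices. We prove that only the conditional mean needs a $p$th moment, while for the noise any prescribed superlinear moment will do. Among rearrangement invariant classes, both conditions are necessary. We also give a single scheme for all convex losses, under a moment condition with a sharp constant, and a sharp extension to nonstationary processes.
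\end{abstract}

\section{Introduction}

An observer who has seen the values $X_0^{n-1}=(X_0,\dots,X_{n-1})$ of a stationary process, and does not know its law, would like to estimate $E(X_n|X_0^{n-1})$. By results of Bailey \cite{Bailey} and Ryabko \cite{Ryabko}, no scheme makes the error tend to zero almost surely for all ergodic processes. One therefore asks for
\begin{equation}\label{goal}
\lim_{t\to\infty}\frac1t\sum_{n=1}^t|h_n(X_0^{n-1})-E(X_n|X_0^{n-1})|^p=0\qquad\text{a.s.},
\end{equation}
and we call a scheme \emph{$p$-consistent} for a process when this holds.

For bounded processes, such schemes come from the backward estimators of Ornstein \cite{Ornstein}, Algoet \cite{Algoet} and Morvai, Yakowitz and Gy\"orfi \cite{MYG}. Nobel \cite{Nobel}, who also studied nonstationary processes, and Gy\"orfi and Ottucs\'ak \cite{GO} treated unbounded processes by combining experts. The best result known to us is Theorem 1 of Morvai and Weiss \cite{MW}. It gives one scheme which is $p$-consistent for all ergodic processes in $L^p$ when $1<p<\infty$, and for all those in $L\log^+L$ when $p=1$. A version in continuous time is in \cite{MW20}.

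The hypothesis $X_0\in L^p$ looks unavoidable, but $X_n$ itself does not appear in the error in (\ref{goal}). Split the process into a signal and a noise,
\[
m_n=E(X_n|X_{-\infty}^{n-1}),\qquad \xi_n=X_n-m_n .
\]
The signal may well be bounded while the noise has infinite variance. Then every predictor has infinite mean squared loss, yet (\ref{goal}) with $p=2$ is still a reasonable thing to ask. Our main result is that (\ref{goal}) can be achieved for $p>1$ as soon as
\[
E|m_0|^p<\infty\qquad\text{and}\qquad E\bigl(|\xi_0|L(|\xi_0|)\bigr)<\infty,
\]
where $L$ is a function fixed in advance which increases to infinity as slowly as we please. The scheme does not depend on $p$. For nonnegative processes the second condition can be omitted.

Two extensions follow. A modified scheme serves all convex losses at once, however fast they grow. And when $\sum 1/(nL(n))<\infty$, stationarity can be dropped: the error is then within an explicit constant factor of that of the best rule in a given countable family.

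In the third section we show that these results are sharp. One might hope to remove the condition on the noise altogether. This is impossible even when the signal is identically zero, and for $p>1$ we determine exactly which pairs of tail classes for signal and noise admit a $p$-consistent scheme. The constants and the series condition in the two extensions are also optimal. We do not pursue necessity for $p=1$, where \cite{MW} shows that integrability is insufficient. As in that paper, our main counterexample plants large values too rarely for the scheme to see them in time, an idea which goes back to Bahadur and Savage \cite{BS}.

Our scheme is not the recurrence time estimator of \cite{MW}. It uses Blackwell's quadratic potential \cite{Blackwell} in the form of Hart and Mas-Colell \cite{HM}, and it chooses the forecast as the zero of a continuous function, as in defensive forecasting \cite{VTS} and deterministic calibration \cite{KF}. The control of $L^p$ errors through linear tests built from differences of estimators appears, in a nonsequential setting, in Goldenshluger \cite{Gold}. The two technical estimates on which the positive results rest are proved in the Appendix.

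\section{The main result}

A \emph{scheme} is a sequence of Borel functions $h_n:\R^n\to\R$, $n\ge1$. We write $h_n$ also for $h_n(X_0^{n-1})$, and we put $e_n=E(X_n|X_0^{n-1})$. Stationary processes are two sided, and $T$ is the shift. For a real sequence $a=(a_n)$ and $1\le p<\infty$, let
\[
\|a\|_p=\limsup_{t\to\infty}\Bigl(\frac1t\sum_{n=1}^t|a_n|^p\Bigr)^{1/p}.
\]
This satisfies the triangle inequality, and (\ref{goal}) reads $\|h-e\|_p=0$ a.s. Let
\[
[x]_b=\max(-b,\min(x,b)),\qquad \chi_c(u)=\sgn(u)I_{\{|u|>c\}} .
\]
Let $C_p$ be the least constant such that $E|Z-EZ|^p\le C_p^pE|Z|^p$ for all two-valued random variables $Z$. Clearly $1\le C_p\le2$ and $C_2=1$.

A \emph{gauge} is a nondecreasing function $L:[0,\infty)\to[1,\infty)$ which tends to infinity. Fix a gauge, and choose nondecreasing positive integers $K_n\to\infty$ with
\begin{equation}\label{K}
K_n\le n^{1/4},\qquad \frac{K_n^q}{\min(n,L(n^{1/4}))}\to0\quad\text{for every }q>0 .
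\end{equation}
For instance, $K_n=\lfloor1+\log\min(n^{1/4},L(n^{1/4}))\rfloor$ will do.

Let $g^{(1)},g^{(2)},\dots$ be any list of bounded schemes, called \emph{experts}, which contains all the rules
\begin{equation}\label{experts}
Q(\tanh X_{n-1},\dots,\tanh X_{n-k}),
\end{equation}
where $k\ge1$ and $Q$ is a polynomial with rational coefficients. (For $n<k$ the rule gives zero.) By inserting copies of the zero scheme, we arrange that $|g^{(j)}_n|\le j$.

We define $h_n$ recursively. Put $Y_n=[X_n]_{2n^{1/4}}$, and for $j\ge1$ and $c>0$ put
\[
S_t(j,c)=\sum_{1\le n\le t,\ K_n\ge j}\chi_c(g_n^{(j)}-h_n)(Y_n-h_n).
\]
Thus $S_t(j,c)$ is large if the outcomes have tended to side with expert $j$ when it differed from our forecast by more than $c$. Let
\[
F_n(x)=\sum_{j\le K_n}\int_0^\infty S_{n-1}(j,c)^+\chi_c(g_n^{(j)}-x)\,dc .
\]
This function is determined by $X_0^{n-1}$. It is continuous and nonincreasing, and $F_n(-K_n)\ge0\ge F_n(K_n)$. Our forecast is
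\begin{equation}\label{scheme}
h_n=\min\{x\in[-K_n,K_n]:F_n(x)=0\}.
\end{equation}
It is Borel, since $\{h_n\le x\}=\{F_n(x)\le0\}$ for $|x|\le K_n$.

\begin{theorem}\label{main}
Let $\{X_n\}$ be stationary and integrable, and let $1\le p<\infty$. Assume that $E|m_0|^p<\infty$ if $p>1$, and that $E(|m_0|\log^+|m_0|)<\infty$ if $p=1$. Assume also one of the following:
\begin{itemize}
\item[(a)] $E(|\xi_0|L(|\xi_0|))<\infty$;
\item[(b)] $E(|X_0|\,|\,X_{-\infty}^{-1})\in L^p$, which is automatic if $X_0\ge0$.
\end{itemize}
Then the scheme (\ref{scheme}) satisfies
\begin{equation}\label{concl}
\lim_{t\to\infty}\frac1t\sum_{n=1}^t|h_n-E(X_n|X_0^{n-1})|^p=0\qquad\text{a.s.}
\end{equation}
If the process is ergodic, then also
\begin{equation}\label{loss}
\lim_{t\to\infty}\frac1t\sum_{n=1}^t|h_n-X_n|^p=E|\xi_0|^p\qquad\text{a.s.},
\end{equation}
whether the right side is finite or not.
\end{theorem}

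\begin{proof}
We first show, using only $m_0\in L^p$ and (a) or (b), that
\begin{equation}\label{hm}
\|h-m\|_p=0\qquad\text{a.s.}
\end{equation}
By the ergodic theorem, $E\|Z\|_p^p=E|Z_0|^p$ for every stationary sequence $Z$ in $L^p$. Now $E(m_0|X_{-k}^{-1})\to m_0$ in $L^p$, and rational polynomials are dense in $L^p$ of any finite measure on $[-1,1]^k$. So the experts (\ref{experts}) make $E\|g^{(j)}-m\|_p^p$ arbitrarily small, and
\begin{equation}\label{dense}
\inf_j\|g^{(j)}-m\|_p=0\qquad\text{a.s.}
\end{equation}
Let $\F_n=\sigma(X_{-\infty}^n)$ and $\mu_n=E(Y_n|\F_{n-1})$.

Assume (a). Then
\begin{equation}\label{rn}
r_n:=E\bigl((|\xi_n|-n^{1/4})^+\big|\F_{n-1}\bigr)\le\frac{\rho_n}{L(n^{1/4})},\qquad
\rho_n=E\bigl(|\xi_n|L(|\xi_n|)\big|\F_{n-1}\bigr).
\end{equation}
The sequence $\rho_n$ is stationary and integrable, so its averages are almost surely bounded. By (\ref{K}), $t^{-1}\sum_{n\le t}K_n^{p-1}r_n\to0$ a.s. Proposition \ref{compare}(ii) in the Appendix and (\ref{dense}) now give (\ref{hm}).

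Assume (b). For fixed $b$ and all large $n$ we have $|\mu_n-m_n|\le E((|X_n|-b)^+|\F_{n-1})$. Hence
\[
E\|\mu-m\|_p^p\le E\bigl[E((|X_0|-b)^+|\F_{-1})^p\bigr],
\]
which tends to zero as $b\to\infty$ by dominated convergence. Thus $\|\mu-m\|_p=0$ a.s., and (\ref{hm}) follows from Proposition \ref{compare}(i) and (\ref{dense}).

We pass to the observed past by the argument of Maker \cite{Maker}. Put
\begin{equation}\label{mstar}
m^*=\sup_{k\ge1}|E(X_0|X_{-k}^{-1})|=\sup_{k\ge1}|E(m_0|X_{-k}^{-1})| .
\end{equation}
Doob's inequalities, applied to $m_0$, show that $m^*\in L^p$. The variables $\Delta_k=\sup_{l\ge k}|E(m_0|X_{-l}^{-1})-m_0|$ are at most $2m^*$ and tend to zero a.s. Since $|e_n-m_n|\le\Delta_k\circ T^n$ for $n\ge k$,
\begin{equation}\label{em}
E\|e-m\|_p^p\le\lim_{k\to\infty}E\Delta_k^p=0 .
\end{equation}
With (\ref{hm}), this proves (\ref{concl}). Finally, (\ref{loss}) follows from (\ref{hm}), Minkowski's inequality and the ergodic theorem for $|\xi_n|^p$.
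\end{proof}

\begin{remark}
By Jensen's inequality, the hypotheses of \cite[Theorem 1]{MW} imply those of Theorem \ref{main} with (b). So our scheme has all four properties established there. With $L(x)=\log\log(x+e^e)$, it covers in addition every noise in $L\log^+L$, whatever the value of $p$. For example, let $X_n=f(X_{-\infty}^{n-1})+\varepsilon_n$ be stationary, with $f$ bounded and $\varepsilon_n$ a symmetric stable variable of index in $(1,2)$ independent of the past. Then the variance is infinite, and (\ref{concl}) holds for every $p<\infty$.
\end{remark}

For losses of arbitrary growth it is not enough to let the bound on the forecasts grow slowly, since the loss is not known when $K_n$ is chosen. We shall instead allow large forecasts only to the extent that the data certify a large signal.

\begin{theorem}\label{convex}
For every gauge $L$ there is a scheme $\tilde h$ with the following property. Let $\{X_n\}$ be stationary, ergodic and integrable, with $E(|\xi_0|L(|\xi_0|))<\infty$, and let $m^*$ be given by (\ref{mstar}). Then
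\begin{equation}\label{Phi}
\lim_{t\to\infty}\frac1t\sum_{n=1}^t\Phi\bigl(|\tilde h_n-E(X_n|X_0^{n-1})|\bigr)=0\qquad\text{a.s.}
\end{equation}
for every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $E\Phi(2m^*)<\infty$. If $m_0$ is bounded, then $\sup_n|\tilde h_n|<\infty$ a.s.
\end{theorem}

\begin{proof}
I. \emph{The scheme.} Enumerate the positive rationals as $y_1,y_2,\dots$. With $h$ as in (\ref{scheme}), put
\begin{gather*}
D_t(y)=\sum_{n=1}^t\bigl[(|h_n|-y)^++\chi_y(h_n)(Y_n-h_n)\bigr],\qquad d_t=t^{9/10}+\frac{t}{\sqrt{L(t^{1/8})}},\\
B_t(y)=\max\bigl(\{0\}\cup\{D_s(y_i)-d_s:\ i\le s\le t,\ y_i\ge y\}\bigr).
\end{gather*}
Note that $d_t=o(t)$, and that $B_t(y)$ is nondecreasing in $t$ and nonincreasing in $y$. Let $\tilde h_n$ have the sign of $h_n$, and let $|\tilde h_n|$ be the largest $x\in[0,|h_n|]$ such that
\begin{equation}\label{budget}
(x-y)^++\sum_{i<n}(|\tilde h_i|-y)^+\le2B_{n-1}(y)\qquad\text{for all rational }y>0.
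\end{equation}
By induction $x=0$ satisfies (\ref{budget}), so this defines a scheme.

II. \emph{Large forecasts are rare.} Keep the notation of the preceding proof. By Azuma's inequality,
\[
P\Bigl(\max_{i\le t}\Bigl|\sum_{n\le t}\chi_{y_i}(h_n)(Y_n-\mu_n)\Bigr|>t^{7/8}\Bigr)\le2t\exp(-t^{1/4}/32).
\]
So almost surely this maximum is at most $t^{7/8}$ for all large $t$. Splitting the sum at $\sqrt t$ and using (\ref{rn}), we also get $\sum_{n\le t}r_n=O(\sqrt t+t/L(t^{1/8}))=o(d_t)$ a.s.

The $n$th term of $D_t(y)$ is $\sgn(h_n)Y_n-y$ if $|h_n|>y$, and zero otherwise. By (\ref{dist}) in the Appendix, $|\mu_n|\le|m_n|+r_n$. It follows that, for some random $t_0$,
\[
D_t(y_i)-d_t\le\sum_{n\le t}(|m_n|-y_i)^+\qquad\text{if }t\ge t_0\text{ and }i\le t .
\]
If $t<t_0$ and $y_i\ge R_0:=K_{t_0}$, then $D_t(y_i)=0$. Hence $B_t(y)\le\sum_{n\le t}(|m_n|-y)^+$ for all $t$ and all $y\ge R_0$. By (\ref{budget}) and continuity in $y$,
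\begin{equation}\label{dom}
\sum_{n\le t}(|\tilde h_n|-y)^+\le2\sum_{n\le t}(|m_n|-y)^+\qquad\text{for all $t$ and all real }y\ge R_0 .
\end{equation}
This already proves the last assertion of the theorem.

III. \emph{The modification is negligible.} Condition (b) always holds for $p=1$, so the proof of (\ref{hm}) gives $\|h-m\|_1=\|h-\mu\|_1=0$ a.s. Put $\gamma(y)=E(|m_0|-y)^+$, a continuous function which decreases to zero. By the ergodic theorem and the martingale bound above, almost surely
\[
\frac1t\sum_{n\le t}(|h_n|-y)^+\to\gamma(y)\quad(y\ge0\text{ rational}),\qquad \frac{D_t(y_i)}t\to\gamma(y_i)\quad(i\ge1).
\]
In particular $\liminf_t B_t(y_i)/t\ge\gamma(y_i)$.

Let $l>0$ be rational with $\gamma(l)>0$. Choose rationals $0=z_0<\dots<z_k=l$ with $\gamma(z_{j-1})<2\gamma(z_j)$. For all large $n$, all $j$ and all $y\in[z_{j-1},z_j]$,
\[
\sum_{i\le n}(|h_i|-y)^+\le\sum_{i\le n}(|h_i|-z_{j-1})^+\le2B_{n-1}(z_j)\le2B_{n-1}(y).
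\]
So $x=\min(|h_n|,l)$ satisfies (\ref{budget}) for $y\le l$. It does so for $y>l$ as well, because then $(x-y)^+=0$. Therefore $\|\tilde h-h\|_1\le\gamma(l)$. This bound is trivially true for $l=0$ too. Taking the infimum over these values of $l$ gives $\|\tilde h-h\|_1=0$.

IV. \emph{Conclusion.} We may assume that $\Phi\not\equiv0$. Then $\Phi$ grows at least linearly, so $m^*\in L^1$ and (\ref{em}) holds with $p=1$. Thus $\|\tilde h-e\|_1=0$ a.s. For an integer $R\ge R_0$, put $G_R(x)=(\Phi(2x)-\Phi(2R))^+$. This function is convex and vanishes on $[0,R]$, so it is a positive mixture of the functions $(x-y)^+$, $y\ge R$. By (\ref{dom}),
\[
\sum_{n\le t}G_R(|\tilde h_n|)\le2\sum_{n\le t}G_R(|m_n|).
\]
Since $\min(\Phi(x),\Phi(2R))\le x\Phi(2R)/(2R)$, we also have
\[
\Phi(|\tilde h_n-e_n|)\le\frac{\Phi(2R)}{2R}|\tilde h_n-e_n|+G_R(|\tilde h_n|)+G_R(|e_n|).
\]
Both $|m_n|$ and $|e_n|$ are at most $m^*\circ T^n$. So the upper limit of the averages in (\ref{Phi}) is at most $3EG_R(m^*)$, which tends to zero as $R\to\infty$.
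\end{proof}

We turn to processes which are not stationary. Suppose that
\begin{equation}\label{series}
\sum_{n=1}^\infty\frac1{nL(n)}<\infty .
\end{equation}
By the integral test, $\sum1/(nL(n^{1/4}))$ converges too. We can then let $K_n$ grow so slowly that, besides (\ref{K}),
\begin{equation}\label{K2}
\sum_{n=1}^\infty\frac{\exp(K_n)}{nL(n^{1/4})}<\infty .
\end{equation}

\begin{theorem}\label{nonstat}
Assume (\ref{series}) and (\ref{K2}). Let $X_0,X_1,\dots$ be any integrable random variables such that
\begin{equation}\label{supmom}
\sup_{n\ge1}E\bigl(|X_n-e_n|L(|X_n-e_n|)\bigr)<\infty .
\end{equation}
Then for every $1\le p<\infty$ the scheme (\ref{scheme}) satisfies
\begin{equation}\label{oracle}
\|h-e\|_p\le C_p\inf_j\|g^{(j)}-e\|_p\qquad\text{a.s.}
\end{equation}
\end{theorem}

\begin{proof}
We apply Proposition \ref{compare}(ii) with $\F_n=\sigma(X_0^n)$. By (\ref{supmom}), the variables $r_n$ defined there satisfy $Er_n=O(1/L(n^{1/4}))$. By (\ref{K2}), $\sum K_n^{p-1}r_n/n$ has finite expectation. Kronecker's lemma gives $t^{-1}\sum_{n\le t}K_n^{p-1}r_n\to0$ a.s., as required.
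\end{proof}

\begin{remark}
The number $C_p$ is the norm of $Z\mapsto Z-EZ$ on $L^p[0,1]$, computed by Franchetti \cite{Fr}; see also \cite{Mori,SS}. One has $C_1=2$ and, for $p>1$,
\[
C_p=\max_{0<\alpha<1}\bigl(\alpha^{p-1}+(1-\alpha)^{p-1}\bigr)^{1/p}\bigl(\alpha^{1/(p-1)}+(1-\alpha)^{1/(p-1)}\bigr)^{1-1/p}.
\]
Our proofs use only the definition of $C_p$.
\end{remark}

\section{The hypotheses cannot be weakened}

In this section $h$ denotes an arbitrary scheme. We show first that the two moment conditions in Theorem \ref{main}(a) are necessary, then that the constant $2$ in Theorem \ref{convex} is optimal, and last that Theorem \ref{nonstat} is sharp.

Write $Z^\downarrow$ for the nonincreasing rearrangement of $|Z|$ on $(0,1)$.

\begin{definition}
A \emph{tail class} is a linear space $\cS$ with $L^\infty(0,1)\subset\cS\subset L^1(0,1)$, such that $Z\in\cS$ and $W^\downarrow\le Z^\downarrow$ imply $W\in\cS$. A random variable $Z$ on another probability space belongs to $\cS$ if $Z^\downarrow$ does.
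\end{definition}

All Orlicz spaces are tail classes. The sum of two random variables in a tail class belongs to it, since the pair can be realized on $(0,1)$.

Our stationary examples have a common form. Let $U_n,V_n$, $n\in\mathbb Z$, be independent and uniform on $(0,1)$. For an integrable, integer valued function $f$ on $(0,1)^2$, put
\[
X_n^f=U_n-\tfrac12+f(U_{n-1},V_n).
\]
This process is stationary, one-dependent and ergodic. The variable $U_{n-1}$ is the fractional part of $X^f_{n-1}+\frac12$, so
\begin{equation}\label{model}
e_n=m_n=\int_0^1f(U_{n-1},v)\,dv\quad(n\ge1),\qquad m^*=|m_0| .
\end{equation}
If $f$ depends only on its first argument, then $|\xi_0|\le\frac12$.

\begin{theorem}\label{char}
Let $1<p<\infty$, and let $\cS$ and $\cN$ be tail classes. There is a scheme which is $p$-consistent for all stationary ergodic processes with $m_0\in\cS$ and $\xi_0\in\cN$ if and only if
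\begin{itemize}
\item[(i)] $\cS\subset L^p$, and
\item[(ii)] there is a gauge $L$ such that $E(|Z|L(|Z|))<\infty$ for all $Z\in\cN$.
\end{itemize}
Moreover, suppose that (ii) fails, as it does for $\cN=L^1$, and that $h$ is $1$-consistent for all bounded stationary ergodic processes. Then there is a stationary one-dependent process with $m_0=0$ and $X_0\in\cN$ for which, almost surely,
\[
\limsup_{t\to\infty}\frac1t\sum_{n=1}^t|h_n|^q=\infty\qquad\text{for every }q>1 .
\]
\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem \ref{main}. Part I below shows that (i) is necessary. Parts II--IV prove the last assertion, which implies that (ii) is necessary.

I. \emph{The signal.} Let $Z\in\cS\setminus L^p$ and $z=\lfloor Z^\downarrow\rfloor$. For each $k\ge1$, cut the interval $\{z=k\}$ into finitely many cells of length at most $k^{-2p-2}$. Give the cells independent fair signs, and let $f(u)=\pm z(u)$ with the sign of the cell of $u$.

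The probability that two of $U_{-1},\dots,U_{\lfloor k^p\rfloor-1}$ lie in one cell of $\{z=k\}$ is at most $k^{-2}$. So almost surely, for all but finitely many $n$ with $z(U_{n-1})^p\ge n$, the cell of $U_{n-1}$ contains none of $U_{-1},\dots,U_{n-2}$. Call such times fresh. Since $z\notin L^p$, the Borel--Cantelli lemma gives, for every integer $R\ge1$, infinitely many fresh $n$ with $z(U_{n-1})^p\ge Rn$.

Condition on all the $U_i$. At a fresh time $n$, the sign of $e_n=f(U_{n-1})$ is independent of all the signs used in $X_0^{n-1}$. Given those signs, we have $h_ne_n\le0$ with probability at least $\frac12$, and then $|h_n-e_n|\ge z(U_{n-1})$. By the conditional Borel--Cantelli lemma, $|h_n-e_n|^p\ge Rn$ infinitely often. Hence $\|h-e\|_p=\infty$ a.s., and by Fubini's theorem the same holds for some fixed choice of the signs. That process has $m_0\in\cS$ and bounded noise.

II. \emph{The learning times.} Now let $\cN$ and $h$ be as in the last assertion. Since (ii) fails for $L(x)=\log(e+x)$, some $W\in\cN$ belongs to no $L^q$ with $q>1$. Let $u\to0$ along powers of two. Then $uW^\downarrow(u)\to0$, because $W$ is integrable. But $uW^\downarrow(u)^q$ is unbounded for each $q>1$, since otherwise $W\in L^{q'}$ for $1<q'<q$. So we can choose powers of two $1>u_1>u_2>\cdots$ such that $M_s=\lfloor W^\downarrow(u_s)\rfloor$ and $\alpha_s=u_s/2$ satisfy
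\begin{equation}\label{bait}
\alpha_sM_s\le2^{-s},\qquad \alpha_sM_s^{1+1/s}\ge s .
\end{equation}
The intervals $A_s=(u_s/2,u_s]$ are disjoint and have length $\alpha_s$, and $1\le M_s\le W^\downarrow$ on $A_s$.

Consider the functions $f$ on $(0,1)^2$ which are finite integer combinations of indicators of rectangles with rational corners, and which satisfy $\int f(u,v)\,dv=0$ for all $u$. Enumerate them as $f^{(1)},f^{(2)},\dots$. The process defined by $f^{(i)}(u,v)+M_sI_{A_s}(u)$ is bounded and has $e_n=M_sI_{A_s}(U_{n-1})$. By $1$-consistency, the times $n$ with $h_n\ge M_s/2$ almost surely have lower density at least $\alpha_s$. Hence there is $N_s\ge s$ such that, for each of these processes with $i\le s$,
\begin{equation}\label{learn}
P\bigl(\#\{n\le N_s:h_n\ge M_s/2\}\ge\alpha_sN_s/2\bigr)\ge1-2^{-s}.
\end{equation}

Put $\delta_s=\min(\alpha_s,2^{-s}/N_s)$. We claim that some $Z\in\cN$ satisfies
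\begin{equation}\label{heavy}
\int_0^{\delta_s}Z^\downarrow(u)\,du>2\alpha_sM_s
\end{equation}
for infinitely many $s$. Suppose not, and let $x_s=s/\delta_s$. For any $Z\in\cN$ and all large $s$, Markov's inequality gives $P(|Z|\ge x_s)\le\delta_s$, and so
\[
E\bigl(|Z|I_{\{|Z|\ge x_s\}}\bigr)\le\int_0^{\delta_s}Z^\downarrow(u)\,du\le2^{1-s}.
\]
Then (ii) holds with the gauge $L(x)=1+\#\{s:x_s\le x\}$. This contradiction proves the claim. Fix such a $Z$.

III. \emph{Hiding the signal.} Start with $f_0=0$, $s_0=0$ and $\eta_0=1$. At stage $k\ge1$, choose $s=s_k>s_{k-1}$ which satisfies (\ref{heavy}) and is so large that
\[
u_s<\eta_{k-1}\qquad\text{and}\qquad f_{k-1}\in\{f^{(1)},\dots,f^{(s)}\}.
\]
As $\delta_s\le\alpha_sM_s$, the monotone function $\lfloor Z^\downarrow\rfloor$ has integral greater than $\alpha_sM_s$ over $(0,\delta_s)$. So there are $0<\eta_k<\delta_s$ and an integer valued step function $w_k$ with finitely many rational break points such that
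\[
0\le w_k\le Z^\downarrow I_{(\eta_k,\delta_s)},\qquad \int_0^1 w_k(u)\,du=\alpha_sM_s .
\]
Indeed, approximate $\lfloor Z^\downarrow\rfloor$ from below, and cut off the approximation at the point where its integral first reaches $\alpha_sM_s$. That point is rational. Put
\[
f_k(u,v)=f_{k-1}(u,v)+I_{A_s}(u)\bigl(M_s-w_k(\alpha_sv)\bigr).
\]
Since $\int_0^1w_k(\alpha_sv)\,dv=M_s$, the function $f_k$ is again in our list, and the induction continues. Let $f=\lim f_k$.

IV. \emph{The limit process.} We have $f=f'-f''$, where
\[
f'(u)=\sum_kM_{s_k}I_{A_{s_k}}(u),\qquad f''(u,v)=\sum_kI_{A_{s_k}}(u)w_k(\alpha_{s_k}v).
\]
Here $0\le f'\le W^\downarrow$. The $k$th term of $f''$ has the distribution of $w_k$. These terms have disjoint supports, and so do the $w_k$. Hence $f''$ has the distribution of $\sum w_k\le Z^\downarrow$. Therefore $X_0^f\in\cN$, and $m_0=0$ by (\ref{model}).

Let $s=s_k$. The function $f$ differs from $f_{k-1}+M_sI_{A_s}$ only on the support of the $k$th term of $f''$ and on the strip $u<\eta_k$. These have total area at most $2\delta_s$. So the first $N_s$ observations of the two processes coincide except with probability $2N_s\delta_s\le2^{1-s}$. By (\ref{learn}) and the Borel--Cantelli lemma, almost surely the event in (\ref{learn}) occurs for $X^f$ and $s=s_k$ for all large $k$. On that event, if $1+1/s\le q$, then (\ref{bait}) gives
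\[
\frac1{N_s}\sum_{n=1}^{N_s}|h_n|^q\ge\frac{\alpha_s}2\Bigl(\frac{M_s}2\Bigr)^q\ge2^{-q-1}s .
\]
Since $s_k\to\infty$, the theorem follows.
\end{proof}

\begin{theorem}\label{two}
For every scheme $h$ there are a stationary ergodic integrable process with $|\xi_0|\le\frac12$ and a convex $\Phi\ge0$ with $\Phi(0)=0$, such that $E\Phi(cm^*)<\infty$ for all $0<c<2$, but $t^{-1}\sum_{n\le t}\Phi(|h_n-e_n|)$ does not tend to zero almost surely.
\end{theorem}

\begin{proof}
We use processes $X^f$ with $f=f(u)$. We may assume that $h$ is $1$-consistent for the bounded ones, since otherwise $\Phi(x)=x$ serves.

Start with $f_0=0$. At stage $k\ge1$, given $f_{k-1}$ and integers $N_1,\dots,N_{k-1}$, choose an interval $A_k\subset(2^{-k},2^{1-k})$ of positive length with
\begin{equation}\label{small}
|A_k|\Bigl(1+2k\sum_{l<k}N_l\Bigr)\le2^{-k}.
\end{equation}
Consider the process defined by $f_{k-1}+(k+1)I_{A_k}$. Let $n_1<n_2<\cdots$ be the times $n\ge0$ with $U_{n-1}\in A_k$, and call $i$ good if $n_i\ge1$ and $h_{n_i}\ge k$. By $1$-consistency, the good indices almost surely have density one. Let $\tau$ be an independent geometric variable with parameter $\pi$. Ces\`aro convergence implies Abel convergence, so $P(\tau\text{ is good})\to1$ as $\pi\to0$. Fix $\pi$ and then $N_k\ge k$ so that
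\[
P(\tau\text{ is good and }n_\tau\le N_k)>1-2^{-k}.
\]

Cut $A_k$ into finitely many equal cells. On each cell, independently with probability $\pi$, change the value $k+1$ to $-(k+1)$. The forecasts are unaffected up to and including the first time $n$ at which $U_{n-1}$ lies in a changed cell. When $U_{-1},\dots,U_{N_k-1}$ share no cell, the cells which they visit are changed independently, and the probability of this tends to one as the cells shrink. So for small enough cells,
\begin{equation}\label{flip}
P\bigl(h_n\ge k\text{ and }e_n=-(k+1)\text{ for some }1\le n\le N_k\bigr)>1-2^{-k}.
\end{equation}
Fix a set of changed cells for which (\ref{flip}) holds, and call the resulting function $f_k$.

Let $f=\lim f_k$, which is integrable, and let $\Phi(x)=\sum_kN_k(x-2k)^+$. By (\ref{small}), the probability that one of $U_{-1},\dots,U_{N_k-1}$ lies in $\bigcup_{l>k}A_l$ is at most $2^{-k}$. So almost surely the event in (\ref{flip}) occurs for $X^f$ for all large $k$. On that event $\sum_{n\le N_k}\Phi(|h_n-e_n|)\ge\Phi(2k+1)\ge N_k$.

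On the other hand, (\ref{small}) gives $|A_k|\Phi(2k)\le2^{-k}$. If $c<2$, then $c(k+1)\le2k$ for large $k$, and so $E\Phi(cm^*)=\sum_k|A_k|\Phi(c(k+1))<\infty$.
\end{proof}

\begin{theorem}\label{sharp}
Let $1\le p<\infty$, and let $L$ be a gauge. Suppose that a scheme $h$ and a constant $C<\infty$ satisfy
\[
\|h-e\|_p\le C\inf_j\|g^{(j)}-e\|_p\qquad\text{a.s.}
\]
for all processes with (\ref{supmom}). Then $C\ge C_p$, and (\ref{series}) holds.
\end{theorem}

\begin{proof}
Let the $X_n$ be independent copies of a two-valued variable $Z$. The rational constants are experts, so $\|h-EZ\|_p=0$ a.s. Fix a realization $(x_n)$ for which this holds and in which the two values have the right frequencies. Regard it as a deterministic process, so that $e_n=x_n$. Comparison with the zero expert gives
\[
E|Z-EZ|^p=\|h-x\|_p^p\le C^p\|x\|_p^p=C^pE|Z|^p .
\]
Hence $C\ge C_p$.

Suppose that (\ref{series}) fails, so that $\sum_k1/L(4^k)=\infty$. Take independent $\{0,1\}$-valued variables $\theta_k$ and $J_n$ with $P(\theta_k=1)=1/L(4^k)$, and with $P(J_n=1)=4^{-k}$ for $2^k\le n<2^{k+1}$. Define two processes, both zero at times $0$ and $1$, by
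\[
X_n=\theta_k,\qquad X'_n=\theta_k(1-4^kJ_n)\qquad(2^k\le n<2^{k+1},\ k\ge1).
\]
The first is bounded, and has $e_n=X_{n-1}=X_n$ unless $n$ is a power of two. Rational multiples of $\tanh X_{n-1}$ approximate $X_{n-1}$ uniformly, so $\|h-X\|_p=0$. As $\theta_k=1$ infinitely often, $\|h\|_p^p\ge\frac12$ a.s.

The second is a martingale difference sequence with $E(|X_n'|L(|X_n'|))\le L(4^k)E|X'_n|\le2$. For it, comparison with the zero expert gives $\|h\|_p=0$ a.s. But $\sum P(J_n=1)<\infty$, so with positive probability all the $J_n$ vanish and the two processes coincide. This is a contradiction.
\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Fix $1\le p<\infty$. For $0<\delta\le1$, put
\[
\phi(u)=\sgn(u)|u|^{p-1}\min(1,|u|/\delta).
\]
The first proposition is a pointwise form of the definition of $C_p$. The role of two-valued variables in such inequalities is known from M\'ori \cite{Mori}.

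\begin{proposition}\label{point}
There is $\lambda>0$, depending only on $p$, such that for all real $x,g,h$,
\[
|x-h|^p\le C_p^p(|x-g|+\delta)^p+\lambda\phi(g-h)(x-h).
\]
\end{proposition}

\begin{proof}
Let $f(z)=C_p^p|z|^p-|z-1|^p$. If $Z$ has mean one and takes two values $y<1<z$, then $Ef(Z)\ge0$. This says that
\[
\frac{f(y)}{y-1}\le\frac{f(z)}{z-1}.
\]
So $\lambda=\sup_{y<1}f(y)/(y-1)$ is finite, and $f(z)\ge\lambda(z-1)$ for all real $z$. The choice $y=0$ shows that $\lambda\ge1$. Substituting $z=(x-g)/(h-g)$ and multiplying by $|h-g|^p$, we get
\begin{equation}\label{raw}
|x-h|^p\le C_p^p|x-g|^p+\lambda\sgn(g-h)|g-h|^{p-1}(x-h).
\end{equation}
This is also true when $g=h$. It proves the proposition if $|g-h|\ge\delta$. Otherwise we have in addition $|x-h|^p\le(|x-g|+\delta)^p$. Average this with (\ref{raw}), giving (\ref{raw}) the weight $|g-h|/\delta$.
\end{proof}

\begin{proposition}\label{compare}
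Let $\{X_n\}_{n\ge0}$ be adapted to a filtration $\{\F_n\}$, let $h$ be the scheme (\ref{scheme}), and let $g=g^{(j)}$ be an expert.
\begin{itemize}
\item[(i)] With $\mu_n=E(Y_n|\F_{n-1})$, we have $\|h-\mu\|_p\le C_p\|g-\mu\|_p$ a.s.
\item[(ii)] Suppose that the $X_n$ are integrable, and put
\[
a_n=E(X_n|\F_{n-1}),\qquad r_n=E\bigl((|X_n-a_n|-n^{1/4})^+\big|\F_{n-1}\bigr).
\]
If $t^{-1}\sum_{n\le t}K_n^{p-1}r_n\to0$ a.s., then $\|h-a\|_p\le C_p\|g-a\|_p$ a.s.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\Gamma_t=\sum_i\int_0^\infty(S_t(i,c)^+)^2\,dc$. From $((s+d)^+)^2\le(s^+)^2+2s^+d+d^2$ we get
\[
\Gamma_n\le\Gamma_{n-1}+2(Y_n-h_n)F_n(h_n)+(Y_n-h_n)^2\sum_{i\le K_n}|g_n^{(i)}-h_n| .
\]
The middle term vanishes by (\ref{scheme}), and the last is at most $9n^{1/2}\cdot2K_n^2$. So $\Gamma_t\le18K_t^2t^{3/2}$.

For $|u|\le2K_t$ we have $\phi(u)=\int_0^{2K_t}\phi'(c)\chi_c(u)\,dc$, and $0\le\phi'(c)\le p(2K_t)^{p-1}/\delta$ for almost all $c$ in this range. Write $\phi_n=\phi(g_n-h_n)$. By the Cauchy--Schwarz inequality and (\ref{K}),
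\[
\sum_{n\le t,\ K_n\ge j}\phi_n(Y_n-h_n)=\int_0^{2K_t}\phi'(c)S_t(j,c)\,dc\le\frac p\delta(2K_t)^{p-1}(2K_t\Gamma_t)^{1/2}=o(t).
\]
The variable $\phi_n$ is $\F_{n-1}$-measurable, and $|\phi_n|\le(2K_n)^{p-1}$ once $K_n\ge j$. So the martingale $\sum\phi_n(Y_n-\mu_n)/n$ has increments $O(K_n^{p-1}n^{-3/4})$. It is bounded in $L^2$ and converges a.s. Kronecker's lemma now gives
\begin{equation}\label{test}
\limsup_{t\to\infty}\frac1t\sum_{n\le t}\phi_n(\mu_n-h_n)\le0\qquad\text{a.s.}
\end{equation}
By Proposition \ref{point} with $x=\mu_n$, we obtain $\|h-\mu\|_p\le C_p(\|g-\mu\|_p+\delta)$. Letting $\delta\to0$ along a sequence proves (i).

For (ii), write $b=n^{1/4}$, and let $\Lambda_n$ be the closed interval with end points $a_n$ and $[a_n]_b$. We claim that, with no assumption on the size of $r_n$,
\begin{equation}\label{dist}
\operatorname{dist}(\mu_n,\Lambda_n)\le r_n .
\end{equation}
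Put $\zeta=X_n-a_n$. If $|a_n|\le b$, then $|Y_n-X_n|\le(|\zeta|-b)^+$, and so $|\mu_n-a_n|\le r_n$. If $a_n>b$, then
\[
b+\zeta-(|\zeta|-b)^+\le[b+\zeta]_{2b}\le Y_n\le a_n+\zeta+(|\zeta|-b)^+,
\]
and so $b-r_n\le\mu_n\le a_n+r_n$. The case $a_n<-b$ is symmetric. This proves (\ref{dist}).

Fix $C>C_p$, and put $H_n(x)=|x-h_n|^p-C^p(|x-g_n|+\delta)^p$. We have $C>1$ and $|h_n|+|g_n|\le K_n+j=o(b)$. Differentiation therefore shows that, for all large $n$, the function $H_n$ decreases on $[b,\infty)$ and increases on $(-\infty,-b]$. Thus $H_n(a_n)\le H_n(x)$ for every $x\in\Lambda_n$. Take for $x$ the point of $\Lambda_n$ nearest to $\mu_n$. Proposition \ref{point} and (\ref{dist}) give, for all large $n$,
\[
H_n(a_n)\le\lambda\phi_n(x-h_n)\le\lambda\phi_n(\mu_n-h_n)+\lambda(2K_n)^{p-1}r_n .
\]
Averaging over $n$, and using (\ref{test}) and the hypothesis on $r_n$, we get $\|h-a\|_p\le C(\|g-a\|_p+\delta)$ a.s. Let $\delta\to0$ and $C\to C_p$ along sequences.
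\end{proof}

\end{document}
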